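\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it{Proof.} \hskip 2pt}}
\numberwithin{equation}{section}
\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}

\begin{document}
\begin{center}
{\large\bf Inversions and the Sorting Index on Conjugacy Classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Petersen introduced the sorting index as a Mahonian partner of the number of cycles, a role that the inversion number does not play. Gessel and Reutenauer found the distribution of the major index over every conjugacy class of the symmetric group, but no such formula is known for the inversion number. We show that no efficient formula exists unless $\mathrm{FP}=\#\mathrm{P}$. More precisely, counting permutations with a given cycle type and a given number of inversions is \#P-complete, even for unary input. The same holds for the length function on conjugacy classes of Coxeter groups of types $B$ and $D$, and for the sorting index and the depth of permutations. Moreover, for every fixed rational number $0<q<1$, it is NP-hard to compute the probability that a Mallows permutation with parameter $q$ has a given cycle type.
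\end{abstract}

\section{Introduction}

The subject of this paper is the joint distribution of the inversion number and the cycle structure of a permutation. These data determine the two length functions of the symmetric group $S_n$: the length of $\sigma$ is its inversion number $inv(\sigma)$, and the reflection length is $n-cyc(\sigma)$, where $cyc(\sigma)$ is the number of cycles.

We begin with the sorting index. For $1\le i\le n$, let $b_i$ be the first term of the sequence $\sigma^{-1}(i),\sigma^{-2}(i),\ldots$ that does not exceed $i$. Then $(b_1,\ldots,b_n)$ is the B-code of Foata and Han \cite{FH}, which is a bijection from $S_n$ to the sequences with $1\le b_i\le i$. As shown by Chen, Gong and Guo \cite{CGG}, Petersen's sorting index is given by
$$sor(\sigma)=\sum_{i=1}^n(i-b_i).$$
Petersen \cite{Petersen} proved that
\begin{equation}\label{pet}
\sum_{\sigma\in S_n}q^{sor(\sigma)}t^{cyc(\sigma)}=t(t+q)\cdots(t+q+\cdots+q^{n-1}),
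\end{equation}
and a bijective treatment, with analogues of types $B$ and $D$, was given in \cite{CGG}. The sorting index arose because (\ref{pet}) fails for $inv$, whose relation to $cyc$ had been studied by Edelman \cite{Edelman}.

For a partition $\lambda$ of $n$, let $C_\lambda$ be the set of permutations of cycle type $\lambda$. For a statistic $st$, put
$$C_\lambda^{st}(q)=\sum_{\sigma\in C_\lambda}q^{st(\sigma)}.$$
Gessel and Reutenauer \cite{GR} determined this polynomial for the major index, and Brenti \cite{Brenti} did so for the number of excedances. Their formulas can be evaluated in time polynomial in $n$. For inversions, there are results on moments, see Hultman \cite{Hultman} and Campion Loth et al.\ \cite{Loth}. The ratio $C^{inv}_\lambda(q)/[n]_q!$ is the probability of the cycle type $\lambda$ under the Mallows distribution, whose cycles were analyzed asymptotically by Gladkich and Peled \cite{GP}. Continued fractions keep track of either inversions or cycles, and Elizalde \cite{Elizalde} has pointed out the difficulty of doing both.

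We shall show that this difficulty is intrinsic: computing the coefficients of $C_\lambda^{inv}(q)$ is \#P-complete (Theorem \ref{mainA}). Throughout, $\lambda$ is written in unary and reductions are polynomial-time Turing reductions. So no formula or recurrence evaluates $C_\lambda^{inv}(q)$ in time polynomial in $n$, unless $\mathrm{FP}=\#\mathrm{P}$. We obtain the same conclusion for Coxeter groups of types $B$ and $D$ (Theorem \ref{mainB}).

We shall also prove \#P-completeness for the sorting index (Theorem \ref{mainS}). In this sense, (\ref{pet}) cannot be refined from the number of cycles to the cycle type. For the depth
$$dep(\sigma)=\frac12\sum_{i=1}^n|\sigma(i)-i|,$$
see \cite{DG,PT}, evaluation at any fixed rational $q\ne0,\pm1$ is \#P-hard (Theorem \ref{mainDep}). Finally, evaluating $C_\lambda^{inv}(q)$ is NP-hard for every fixed rational $0<q<1$ (Theorem \ref{mainM}).

The idea is to vary the number of fixed points. This allows us to isolate permutations in which the cycles are laid end to end in parallel lanes, and the lanes turn out to be the bins of a packing problem. The encoding of permutations by Motzkin paths is due to Foata and Zeilberger \cite{FZ} and Biane \cite{Biane}, and the weights of fixed points in it are standard, see \cite{Elizalde}. Packing problems have been used before for the hardness of characters of $S_n$, see Ikenmeyer, Pak and Panova \cite{IPP}. There a second partition is available to describe the bins. Here the bins have to be produced by the statistic itself.

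Our results do not decide whether the coarser distribution of $(inv,cyc)$ over $S_n$ can be computed in polynomial time. The evaluation of $C_\lambda^{inv}(q)$ at a fixed $q>1$ also remains open.

\section{Fixed points and packings}

In this section, we collect three lemmas on which the reductions are based.

Let $\sigma\in S_m$ be a derangement. Place $1,\ldots,m$ on a line, and join $i$ to $\sigma(i)$ by an \emph{upper arc} if $i<\sigma(i)$ and by a \emph{lower arc} otherwise. For $0\le g\le m$, the \emph{gap} $g$ is the space between $g$ and $g+1$. Its \emph{height} $h_g$ is the number of upper arcs passing it, which is also the number of lower arcs passing it. Thus $dep(\sigma)=\sum_g h_g$. A \emph{nesting} is a pair of arcs on the same side, one inside the other, and $nest(\sigma)$ denotes the number of nestings. We need the known relation
\begin{equation}\label{invdep}
inv(\sigma)=nest(\sigma)+\sum_{g=0}^m h_g,
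\end{equation}
compare \cite{Biane,DG}. To see it, note that
$$\sigma(i)-i=|\{j>i:\sigma(j)<\sigma(i)\}|-|\{j<i:\sigma(j)>\sigma(i)\}|.$$
Summing over the excedances $i$, we find that $dep(\sigma)$ counts the inversions formed by an upper arc and a lower arc. The other inversions are the nestings.

The \emph{word} of $\sigma$ has $i$-th letter $\U$ if both arcs at $i$ go to the right, and $\D$ if both go to the left. In these cases $i$ is called a \emph{valley} and a \emph{peak}, respectively. Otherwise the letter is $\T^+$ or $\T^-$, according as the two arcs are upper or lower. We write $\T$ for either of them. The word is a Motzkin path with heights $h_0,\ldots,h_m$. The minimum of each cycle is a valley. A cycle with only one valley consists of an upper path and a lower path from this valley to its only peak.

For the sorting index, join $i$ to the parent $b_i$ whenever $b_i<i$. The B-code then identifies permutations with increasing forests, and the vertex sets of the trees are those of the cycles. If $f_g$ is the number of edges passing the gap $g$, then $sor(\sigma)=\sum_g f_g$.

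\begin{lemm}\label{fix}
Let $\mu$ be a partition of $m$ with no part equal to $1$. For $st=inv,dep,sor$, let $w_g=2h_g,h_g,f_g$, respectively. Then
\begin{equation}\label{F}
F^{st}_\mu(x,q):=\sum_{i\ge0}x^i\,C^{st}_{\mu\cup1^i}(q)=\sum_{\sigma\in C_\mu}q^{st(\sigma)}\prod_{g=0}^m\frac1{1-xq^{w_g}}.
\end{equation}
This rational function can be computed in time polynomial in $m$ with an oracle for $C^{st}_\lambda(q)$, whether $q$ is an indeterminate or a fixed rational number.
\end{lemm}

\pf Every element of $C_{\mu\cup1^i}$ is obtained uniquely by inserting fixed points into the gaps of an element of $C_\mu$. Each fixed point inserted into the gap $g$ increases $st$ by $w_g$. This gives (\ref{F}). Since $w_g\le m$, the product of $F^{st}_\mu$ and $\prod_{w=0}^m(1-xq^w)^{m+1}$ is a polynomial in $x$ of degree less than $(m+1)^2$. So it is determined by the terms with $i<(m+1)^2$. \qed

The substitutions, expansions and limits that we apply to $F_\mu^{st}$ involve polynomials in at most two variables, with degrees and coefficient lengths bounded by a polynomial in $m$. Hence they take polynomial time.

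Consider a Motzkin path that reaches a given height $c\ge1$, and cut it at every gap of height $c$. We get an initial piece, a final piece, single letters $\T$, called \emph{plain} letters, and further pieces of at least two letters, called \emph{excursions}. The path is \emph{flat} if the initial piece is $\U^c$, the final piece is $\D^c$, and every excursion is $\U\D$ or $\D\U$.

\begin{lemm}\label{path}
Suppose that the path has $v$ letters $\U$, $e$ excursions and $l$ letters $\T$ that are not plain. Let $z$ be the number of gaps of height different from $c$. Then $z=2v+l-e$. Moreover,
$$z\ge c+v\qquad\text{and}\qquad\sum_g|h_g-c|\ge c^2+v,$$
and each equality holds if and only if the path is flat.
\end{lemm}

\pf The initial and final pieces contribute to $z$ their numbers of letters, and an excursion contributes its number of letters minus one. So $z=2v+l-e$. The initial piece has at least $c$ letters $\U$ and each excursion has at least one. Hence $e\le v-c$ and $z\ge c+v$, with equality exactly for flat paths. Each of the heights $0,\ldots,c-1$ occurs at least twice, so $\sum_g|h_g-c|\ge z+c(c-1)$. This is an equality for flat paths. \qed

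Let $A$ be a set of positive integers with sum $kL$. A \emph{packing} of $A$ is a partition of $A$ into $k$ blocks of sum $L$. It is \emph{separated} if the nonempty proper subsets of its blocks have pairwise distinct sums. Dagum and Luby \cite{DL} proved that computing the number $pm(G)$ of perfect matchings of a simple cubic bipartite graph $G$ is \#P-complete. In Sections 2--5, $G$ is such a graph with $k$ vertices. Note that $pm(G)\le3^{k/2}<2^k$.

\begin{lemm}\label{pack}
There is an integer $L_0>k$, bounded by a polynomial in $k$, with the following property. For every $L\ge L_0$, one can construct in polynomial time a set $A(G,L)$ of $4k$ integers greater than $1$, with sum $kL$, that has exactly $pm(G)$ packings. Every packing is separated, and all its blocks have four elements.
\end{lemm}

\pf Number the edges from $1$ to $E=3k/2$. Put $R=4E^3$, $L_0=16R^5$ and
$$z_e=R^5+e^3R^3+e^2R^2+eR.$$
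Let $d_v=1$ for the vertices $v$ on the left side of $G$, and $d_v=2$ for those on the right side. The set $A(G,L)$ consists of the edge items $z_e$ and $z_e+1$, and the vertex items $L-d_v-\sum_{e\ni v}z_e$. Its sum is $kL$, and the vertex items exceed $3L/4$.

A sum of distinct edge items determines the number of summands. If there are at most three, its digits in base $R$ give the number of summands of the form $z_e+1$ and the first three power sums of the edges involved. So they determine these edges. In particular, the $4k$ items are distinct.

Each block of a packing contains exactly one vertex item. The block of $v$ must then contain one item for each edge at $v$, exactly $d_v$ of them of the form $z_e+1$. Equivalently, the edges $e$ for which $z_e+1$ goes to the left endpoint form a perfect matching. This is a bijection.

Finally, take two nonempty proper subsets of blocks with the same sum. Either both or neither contain a vertex item, and by passing to complements we may assume that neither does. Then they involve the same edges. If they lay in different blocks, they would be $\{z_e\}$ and $\{z_e+1\}$, since $G$ is simple. So they lie in the same block and coincide. \qed

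An \emph{ordered packing} is a packing together with an order of the blocks and an order within each block. Thus $A(G,L)$ has $k!\,24^k\,pm(G)$ ordered packings.

\section{Inversions of permutations}

In this section, we recover $pm(G)$ from one coefficient of a specialization of $F^{inv}_\mu$.

Let $c\ge2$ and $K=8c^2+2$. Let $L$ be a multiple of $K$, and let $\mu$ be a partition of $m=cL$ into $r$ parts, all divisible by $K$. For $\sigma\in C_\mu$, define
$$cost(\sigma)=nest(\sigma)+\sum_{g=0}^m|h_g-c|.$$
If $\sigma$ does not reach height $c$, then $cost(\sigma)>m>c^2+r$. Since $\sigma$ has at least $r$ valleys, Lemma \ref{path} gives $cost(\sigma)\ge c^2+r$ in all cases. We call $\sigma$ \emph{tight} if equality holds. This means that $\sigma$ has no nestings, its word is flat, and each cycle has one valley.

A \emph{schedule} is an arrangement of the parts of $\mu$ in $c$ numbered lists, each with sum $L$. A \emph{break} of a schedule is a pair $(j,s)$, where $s$ is the sum of a nonempty proper initial segment of the $j$-th list. There are $r-c$ breaks. A word in $\T^+$ and $\T^-$ is \emph{neutral} if the numbers of the two letters are congruent modulo $2c$.

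\begin{lemm}\label{tight}
Every tight permutation determines a schedule. If the breaks $(j,s)$ of a schedule have distinct values of $s$, then the tight permutations with this schedule correspond bijectively to the words of length $m$ of the form
$$\U^c\,w_0\,X_1\,w_1\cdots X_{r-c}\,w_{r-c}\,\D^c,$$
where the $w_i$ are neutral, each $X_i$ is $\U\D$ or $\D\U$, and the $X_i$ end at the positions $c(s-1)+2j$. Each $w_i$ has even length at least $8c^3$.
\end{lemm}

\pf Any flat word is the word of a unique derangement without nestings: on each side, the $t$-th left end of an arc is joined to the $t$-th right end. Number the arcs on each side in this order. We say that an arc is in \emph{lane} $j$, where $1\le j\le c$, if its number is congruent to $j$ modulo $c$.

The $j$-th initial valley starts the upper arc $j$ and the lower arc $j$. A letter $\T$ ends an arc $t$ and starts the arc $t+c$ on the same side. If the peak of an excursion ends the upper arc $t$ and the lower arc $t'$, then its valley starts the arcs $t+c$ and $t'+c$. Here $c+t+t'$ is the position where the excursion ends, and $t-t'$ is the excess of $\T^+$ over $\T^-$ before it.

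We claim that each cycle has one valley if and only if the two arcs at each peak are in the same lane. If the latter holds, then the upper and lower arcs of each lane are interrupted at the same excursions. So each lane is a sequence of cycles with one valley. Otherwise, take the first peak whose arcs are in different lanes, and follow both arcs to the left until valleys are reached. Neither valley belongs to the same excursion as this peak, so each has both its arcs in one lane. Hence they are two different valleys of one cycle. This proves the claim.

Let $\sigma$ be tight, and list the lengths of the cycles in each lane from left to right. Suppose that a peak in lane $j$ ends the arcs $t$ and $t'$, and let $s$ be the total length of the cycles of this lane completed up to this peak. Counting arcs gives $s=(t-j)/c+(t'-j)/c+2$, that is,
\begin{equation}\label{time}
t+t'=c(s-2)+2j.
\end{equation}
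For the $i$-th letter of the final piece we have $t+t'=m-2c+2i$, so $c(s-L)=2(i-j)$. Since $s$ and $L$ are even, we get $s=L$ and $i=j$. Thus the lists form a schedule, and the excursions are at the stated positions.

When $s$ is even and (\ref{time}) holds, the condition $t\equiv t'\equiv j\pmod c$ is equivalent to $t-t'\equiv0\pmod{2c}$. Therefore a word with excursions at the stated positions gives a tight permutation with the prescribed schedule exactly when all the $w_i$ are neutral. The numbers $0$, $L$ and the values $s$ at the breaks are distinct multiples of $K$. So the lengths of the $w_i$ are even and at least $c(K-2)=8c^3$. \qed

The number of neutral words of length $d$ is
$$N(d)=\frac1{2c}\sum_{a=0}^{2c-1}\Big(2\cos\frac{\pi a}{c}\Big)^d.$$
Since $\cos(\pi/c)\le e^{-1/c^2}$, we have $1\le cN(d)/2^d\le1+ce^{-8c}$ for even $d\ge8c^3$. Consequently, for at most $4c$ such lengths $d_i$,
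\begin{equation}\label{neutral}
1\le\prod_i\frac{cN(d_i)}{2^{d_i}}\le1+2^{-c}.
\end{equation}
So all schedules with distinct breaks have nearly the same weight, which leads to our main result.

\begin{theo}\label{mainA}
Given a partition $\lambda$ and an integer $j$ in unary, it is \#P-complete to compute the number of permutations of cycle type $\lambda$ with $j$ inversions.
\end{theo}

\pf The problem is clearly in \#P. Given $G$, take $c=k$ and $L=KL_0$, and let the parts of $\mu$ be the elements of $A(G,L_0)$ multiplied by $K$. Then $r=4k$, and $m$ is bounded by a polynomial in $k$. By (\ref{invdep}) and (\ref{F}),
$$F^{inv}_\mu(-q^{-2c},q)=q^{c(m+1)}\sum_{\sigma\in C_\mu}q^{nest(\sigma)}\prod_{g=0}^m\frac1{q^{h_g-c}+q^{c-h_g}}.$$
As a power series in $q$, the summand of $\sigma$ starts with $2^{-a}q^{cost(\sigma)}$, where $a$ is the number of gaps of height $c$. For a tight permutation, $a=m+1-c-r$. So the coefficient of $q^{c(m+1)+c^2+r}$ gives the number $Z$ of tight permutations, and Lemma \ref{fix} computes it with the oracle.

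The schedules are the ordered packings, and these are separated. In Lemma \ref{tight} there are $3k$ excursions, and the $3k+1$ words $w_i$ have total length $m-8k$. It follows from (\ref{neutral}) that
$$pm(G)\le\frac{c^{3k+1}Z}{k!\,24^k\,2^{m-5k}}\le(1+2^{-k})\,pm(G)<pm(G)+1.$$
Taking the integer part gives $pm(G)$. \qed

\section{Inversions of signed permutations}

In this section, we extend Theorem \ref{mainA} to the Coxeter groups $B_n$ and $D_n$. We regard $\sigma\in B_n$ as a permutation of the $2n$ letters $\bar n<\cdots<\bar1<1<\cdots<n$ that commutes with negation. Its gaps are numbered from $-n$ to $n$. Then $h_{-g}=h_g$, and $h_0$ is the number of minus signs in $\sigma(1)\cdots\sigma(n)$. If $inv(\sigma)$ counts the inversions on all $2n$ letters, the length functions are
\begin{equation}\label{lengths}
inv_B(\sigma)=\frac{inv(\sigma)+h_0}2,\qquad inv_D(\sigma)=\frac{inv(\sigma)-h_0}2,
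\end{equation}
see \cite[Sections 8.1 and 8.2]{BB}.

Let $B_\lambda$ be the set of signed permutations whose signed cycles have lengths $\lambda$ and are all balanced, that is, have an even number of minus signs. On $2n$ letters, each part of $\lambda$ gives two cycles interchanged by negation. The set $B_\lambda$ is a conjugacy class of $B_n$, and it is the union of at most two conjugacy classes of $D_n$, interchanged by conjugation with $(\bar1,1)$.

\begin{theo}\label{mainB}
Given an element of $B_n$ in one-line notation and an integer $j$, it is \#P-complete to compute the number of its conjugates of length $j$. The same is true for $D_n$.
\end{theo}

\pf Both problems are in \#P. Given $G$, take $c=2k$, $K=8c^2+2$ and $L=KL_0$. Let the parts of $\mu$ be the elements of $A(G,L_0)$ multiplied by $K$, and put $m=kL$. An element of $B_\mu$ has cycle type $\mu\cup\mu$ on $2m=cL$ letters. So Section 3 applies, and $cost(\sigma)\ge c^2+8k$, with equality for the tight elements.

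We first count the tight elements of $B_\mu$. Negation takes the upper arc $t$ to the lower arc $m+1-t$, and $c$ divides $m$. Thus it takes lane $j$ to lane $c+1-j$, reversing the order of the cycles. Hence the lanes $1,\ldots,k$ form an ordered packing, and the other lanes are their mirror images. Since the packing is separated, the $6k$ breaks have distinct values of $s$. Their positions are symmetric about the center. By Lemma \ref{tight}, no two excursions are adjacent, the center lies in $w_{3k}$, and $h_0=c$.

Conversely, complete an ordered packing by its mirror image. A derangement without nestings commutes with negation exactly when its word is invariant under reversal combined with $\U\leftrightarrow\D$ and $\T^+\leftrightarrow\T^-$. So we may choose $X_1,\ldots,X_{3k}$, neutral words $w_0,\ldots,w_{3k-1}$, and an arbitrary first half of $w_{3k}$. The rest is determined, and all the $w_i$ are neutral. No lane is its own mirror image, so the result lies in $B_\mu$. By (\ref{neutral}), the number $Z$ of tight elements satisfies
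$$pm(G)=\Big\lfloor\frac{c^{3k}Z}{k!\,24^k\,2^{m-5k}}\Big\rfloor.$$

It remains to compute $Z$. Inserting a pair of fixed points into the gaps $\pm g$, where $0\le g\le m$, increases both lengths by $2h_g\le 2m$. As in Lemma \ref{fix}, the oracle yields
$$\sum_{\sigma\in B_\mu}q^{st(\sigma)}\prod_{g=0}^m\frac1{1+q^{2(h_g-c)}}$$
for $st=inv_B$ or $st=inv_D$. Put $d=h_0-c$, which is even. By (\ref{invdep}) and (\ref{lengths}), the summand of $\sigma$ starts in degree
$$c(m+1)+\frac{cost(\sigma)+|d|}2\qquad\text{or}\qquad cm+\frac{cost(\sigma)+|d|-2d}2,$$
respectively. For a tight element, both numerators equal $c^2+8k$ and the first coefficient is $2^{-(m+1-5k)}$. It suffices to show that the numerators are larger for all other elements. This is clear, except in type $D$ when $d\ge2$.

In that case, the excursion containing the center has $u\ge d$ valleys. It has at least $2u-1$ interior gaps, so it contributes at least $2u+d-2$ to the cost. Delete it and apply Lemma \ref{path} to the remaining path. If $\sigma$ has $v\ge8k$ valleys, we get
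$$cost(\sigma)-d\ge nest(\sigma)+c^2+v+u-2\ge c^2+8k.$$
Equality would imply that $nest(\sigma)=0$, that $v=8k$, that the central excursion is $\U\U\D\D$, and that the remaining path is flat. The valley $\bar1$ and the peak $1$ lie in different cycles. Conjugation by $(\bar1,1)$ would therefore replace $\U\U\D\D$ by $\U\D\U\D$ without creating a nesting. This gives a tight element of $B_\mu$ with two adjacent excursions, a contradiction. \qed

\section{The sorting index and the depth}

For the two statistics in this section, there are no nestings to keep the lanes at equal lengths. We use a congruence instead. Let $p\ge L_0$ be a prime and let $\epsilon\in\{0,1\}$. Define
$$\Phi_\epsilon(p)=\sum\binom{kp}{L_1-\epsilon,\ldots,L_k-\epsilon},$$
where the sum is over all arrangements of $A(G,p+\epsilon)$ in $k$ numbered nonempty lists, and $L_j$ is the sum of the $j$-th list.

\begin{lemm}\label{crt}
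For either value of $\epsilon$, the number $pm(G)$ can be computed in polynomial time from the values of $\Phi_\epsilon(p)$ at the first $k$ primes $p\ge L_0$.
\end{lemm}

\pf We have $(x_1+\cdots+x_k)^{kp}\equiv(x_1^p+\cdots+x_k^p)^k\pmod p$. Since all $L_j-\epsilon$ are positive, a summand is congruent to $k!$ if all $L_j=p+\epsilon$, and to $0$ otherwise. Hence
$$\Phi_\epsilon(p)\equiv(k!)^2\,24^k\,pm(G)\pmod p.$$
The factor $(k!)^2\,24^k$ is invertible modulo $p$. The primes are bounded by a polynomial in $k$ by Chebyshev's estimate, and their product exceeds $pm(G)$. So the Chinese remainder theorem applies. \qed

\begin{theo}\label{mainS}
Given a partition $\lambda$ and an integer $j$ in unary, it is \#P-complete to compute the number of permutations of cycle type $\lambda$ with sorting index $j$.
\end{theo}

\pf The problem is in \#P. Let $A=A(G,p)$, $r=4k$ and $c>p$. Let $\mu$ consist of the part $c+1$ and the parts $a+1$ for $a\in A$, and let $m=|\mu|$. By (\ref{F}),
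$$q^{-c(m+1)}F^{sor}_\mu(yq^{-c},q)=\sum\prod_{g=0}^m\frac1{q^{c-f_g}-y},$$
where the sum is over increasing forests with tree sizes $\mu$. Expand in powers of $q^{-1}$. Since $f_0=0$ and $f_g\le m-g$, each summand has order at least $c+\binom{c+1}2$. Equality holds exactly when
\begin{equation}\label{high}
f_g\ge c\quad(1\le g\le m-c),\qquad f_g=m-g\quad(m-c\le g\le m).
\end{equation}
The coefficient of this order is $(1-y)^{c-m}\sum(1-1/y)^{n_+}$, where the sum is over the forests satisfying (\ref{high}) and $n_+$ is the number of gaps with $f_g>c$. So the oracle gives the number $Y(c)$ of these forests with $n_+=r$.

We now describe them. By (\ref{high}), the last $c$ vertices are leaves with parents, and the vertex $1$ has at least $c$ children. Since $c>\max A$, the tree of $1$ is a star with $c$ edges. If $i$ has $d_i$ children, then $f_i-f_{i-1}$ equals $d_i$ for a root and $d_i-1$ otherwise. Thus each of the $r$ roots $i>1$ has $f_i>c$, and there are no other such gaps.

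Suppose that $i>1$ is a root and $i+1$ is not. Then $f_{i+1}=c$. This forces $i+1$ to be a leaf, $d_i=1$ and $f_{i-1}=c$. In particular, no two roots greater than $1$ are consecutive. All the remaining vertices among $2,\ldots,m-c$ have exactly one child.

Read the forest from right to left, and call a vertex pending if it has been read but its parent has not. At first the last $c$ vertices are pending, and we put each in its own lane. Each subsequent step chooses a lane and reads either a single vertex or a pair. A single vertex becomes the parent of the pending vertex of the lane and replaces it. In a pair, the root $i$ becomes the parent of that vertex, and the leaf $i+1$ replaces it. (The child of $i$ is not $i+1$, because $1\notin A$.) At the end, the pending vertices are the leaves of the star.

Hence each lane carries a possibly empty list of paths, and a path with $a$ edges takes $a$ steps. Conversely, any arrangement of $A$ in $c$ lists and any shuffle of their steps give such a forest. Therefore
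$$Y(c)=\sum_{i=1}^r\binom ci Y_i,\qquad Y_i=\sum\binom{kp}{L_1,\ldots,L_i},$$
where the last sum is over the arrangements of $A$ in $i$ numbered nonempty lists. Interpolation at $c=p+1,\ldots,p+r+1$ gives $Y_k=\Phi_0(p)$, and Lemma \ref{crt} applies. \qed

The same congruence gives a stronger statement for the depth.

\begin{theo}\label{mainDep}
For every fixed rational number $q\ne0,\pm1$, computing $C^{dep}_\lambda(q)$ is \#P-hard.
\end{theo}

\pf Take $c=k$ and $r=4k$, let $\mu$ have the parts $a+1$ for $a\in A(G,p+1)$, and let $m=|\mu|$. Then
$$q^{-c(m+1)}F^{dep}_\mu(yq^{-c},q)=\sum_{\sigma\in C_\mu}\prod_{g=0}^m\frac1{q^{c-h_g}-y}.$$
By Lemma \ref{path}, a summand has a pole of order at most $m+1-c-r$ at $y=1$. This order is attained exactly when the word is flat and each cycle has one valley.

Read such a permutation from left to right. The initial valleys open $c$ lanes. A plain letter extends the cycle in one lane, on one of two sides. An excursion closes the cycle in one lane and opens the next cycle there. Since there are no $2$-cycles, it may equally be $\U\D$ or $\D\U$, with total weight $(q^{-1}-1)^{-1}+(q-1)^{-1}=-1$. The last $c$ cycles are closed in any order. A lane whose items have sum $L_j$ is chosen $L_j-1$ times before the final piece. So the coefficient of $(1-y)^{-(m+1-c-r)}$ is
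$$(-1)^{r-c}\,c!\,2^{m-2r}\,\Phi_1(p)\prod_{d=1}^c(q^d-1)^{-2},$$
and Lemma \ref{crt} applies. \qed

\section{The Mallows distribution}

In this section, $q$ is a fixed rational number with $0<q<1$, and implied constants depend only on $q$. We can no longer exclude nestings by expanding at $q=0$. Instead we extract a coefficient at a pole, and use a concentration inequality to balance the lanes.

Hulett, Will and Woeginger \cite{HWW} proved that the following problem is NP-complete for unary input: given $3k$ distinct positive integers, decide whether they can be partitioned into triples of equal sum. After adding a constant to all of them, we may assume that each lies strictly between a quarter and a half of this sum. Then every packing consists of triples and is separated. Let $M$ be the total of the integers. We may assume that $k\ge2$ and that $M$ is large.

Multiply the integers by $K=M^{30}$ to get the parts of $\mu$. Put $c=k$, $r=3k$, $m=KM$ and $L=m/c$. Let $\omega_d(y)=q^d/(1-yq^{2d})$. By (\ref{invdep}) and (\ref{F}),
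\begin{equation}\label{om}
q^{-c(m+1)}F^{inv}_\mu(yq^{-2c},q)=\sum_{\sigma\in C_\mu}q^{nest(\sigma)}\prod_{g=0}^m\omega_{h_g-c}(y).
\end{equation}
Call $\sigma\in C_\mu$ \emph{admissible} if it reaches height $c$, has $r$ valleys, and has at most $3r$ letters that are not plain. Call it \emph{regular} if, in addition, its initial and final pieces are $\U^c$ and $\D^c$, and every excursion is one of $\U\D$, $\D\U$, $\U\T\D$, $\D\T\U$. Put
$$\beta=\frac{q+q^{-1}}2,\qquad\kappa_0=\omega_1(1)^{2(r-c)}\prod_{d=1}^c\omega_d(1)^2.$$

\begin{lemm}\label{pole}
The product of (\ref{om}) and $(1-y)^{m+1-2r}$ has a limit as $y\to1$, of the form
$$\Gamma=\sum_{\sigma\ \mathrm{admissible}}\kappa(\sigma)q^{nest(\sigma)},\qquad|\kappa(\sigma)|\le e^{O(k)}.$$
If $\sigma$ is regular with $\rho$ excursions of two letters, then $\kappa(\sigma)=\kappa_0(-\beta)^\rho$. If $\sigma$ has $r-c$ excursions and is not regular, then $\kappa(\sigma)=0$.
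\end{lemm}

\pf Only the permutations reaching height $c$ have a pole at $y=1$. We use the notation of Lemma \ref{path}. Call an excursion \emph{pure} if it has no letter $\T$ and no arc has both ends in it. Let $\rho$ be the number of pure excursions.

A pure excursion can be reflected about height $c$ by rearranging its positions, keeping the order of its valleys and the order of its peaks. This is a conjugation, and it preserves $nest$. A pure excursion has an odd number of interior gaps, and $\omega_{-d}(1)=-\omega_d(1)$ for $d\ne0$. So the sum of its weight and the weight of its reflection vanishes at $y=1$. Grouping the summands of (\ref{om}) into classes of size $2^\rho$, we see that a class has a pole of order at most $m+1-z-\rho$.

Consider an excursion that has no letter $\T$ and is not pure. It contains an arc from a valley to a peak. If this valley is the minimum of its cycle, then the other neighbor of the peak is another valley in the excursion, as there are no $2$-cycles. In either case the excursion contains one of the $v-r$ valleys that are not cycle minima. Hence $e-\rho\le l+v-r$, and
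$$z+\rho=2v+l-(e-\rho)\ge v+r\ge2r.$$
So the limit exists, and a class contributes only if $v=r$ and $l=e-\rho$. Then each impure excursion has exactly one letter $\T$, and the initial and final pieces have none. Such a permutation is admissible, and it is regular if $e=r-c$.

Divide the contribution of each class equally among its members to define $\kappa$. At most $2r$ factors $\omega_d$ with $d\ne0$ occur, and $\omega_d(1)$ and $\omega_d'(1)$ are bounded uniformly in $d\neq0$. This gives the bound on $\kappa$. The value for a regular permutation follows from
$$\lim_{y\to1}\frac{\omega_1(y)+\omega_{-1}(y)}{2(1-y)}=-\beta\,\omega_1(1)^2.$$
This completes the proof. \qed

We next look at a run of consecutive plain letters. Each letter chooses a side and ends one of the $c$ open arcs there. The \emph{rank} of an open arc is the number of open arcs on its side that started earlier. An arc that ends with rank $j$ is the inner arc of exactly $j$ nestings. Put $Q=2(1+q+\cdots+q^{c-1})$. By a \emph{random run} we mean a run in which the letters independently choose each side and rank $j$ with probability $p_j=q^j/Q$. Each of the $2c$ arcs open at the start of a run continues along a path, which we call a \emph{thread}.

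\begin{lemm}\label{azuma}
Let $\delta\ge2c$. In a random run of $d\le m$ letters, the number of letters on a given thread differs from $d/(2c)$ by more than $\delta$ with probability at most $2\exp(-\delta^2/(32c^2m))$.
\end{lemm}

\pf Let $\tau_j$ be the expected time until a thread of rank $j$ is chosen. Whenever rank $0$ is chosen on its side, the thread is either chosen or lowered in rank. So $\tau_j\le c/p_0\le2c^2$. A chosen thread gets rank $c-1$, so the expected change of $\tau_{\rm rank}$ in one step from rank $j$ is $-1+p_j\tau_{c-1}$. These changes sum to zero over the $c$ threads on one side, which gives $\tau_{c-1}=2c$. Thus, if the thread receives $n_t$ of the first $t$ letters, then $2cn_t-t-\tau_{\rm rank}$ is a martingale with increments at most $4c^2$ in absolute value. The stated deviation requires it to move by at least $2c\delta-2c^2\ge c\delta$. Now apply Azuma's inequality. \qed

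Set $\delta=K/(100r^2)$. An admissible permutation is \emph{typical} if, in every interval of $d$ consecutive plain letters, each thread receives $d/(2c)$ letters up to an error of at most $\delta$. There are $e^{O(k\log m)}$ choices for the positions and types of the letters that are not plain, and for the ranks of the arcs that they end. Given these, $q^{nest(\sigma)}$ is at most $Q^m$ times the probability of the choices made by the plain letters. Since $k\le M$, Lemma \ref{azuma} and a union bound over intervals and threads yield
\begin{equation}\label{atyp}
\sum_{\sigma\ \text{admissible, not typical}}q^{nest(\sigma)}\le Q^me^{-\Omega(M^{23})}.
\end{equation}

\begin{lemm}\label{typ}
If there is a typical permutation $\sigma$, then the parts of $\mu$ have a packing. Moreover, $\sigma$ has $r-c$ excursions, and more than $2c\delta+2$ plain letters separate them from each other and from the initial and final pieces.
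\end{lemm}

\pf There are at most $r$ maximal runs of plain letters. Each cycle has one valley, so it owns two threads in each run between its valley and its peak. If the cycle has length $a$ and these runs have $d$ letters in all, then
$$|a-d/c|\le2r\delta+3r.$$
As $a\ge K$, no cycle lies within an excursion or within the initial or final piece. In each excursion, match the peaks with the valleys in any way. This links the cycles into $c$ lists, each of which covers every run exactly once. The sum of a list differs from $L$ by at most $r(2r\delta+3r)+3r<K/10$. So it equals $L$: both $L$ and this sum are multiples of $K$, where we may assume that $k$ divides $M$. Thus we have a packing.

If a break $(j,s)$ occurs at an excursion preceded by $d$ plain letters, then similarly $|s-d/c|<K/10$. Since the packing is separated, the values $s$, $0$ and $L$ are distinct multiples of $K$. Hence each excursion has exactly one valley, and each of the separating runs has at least $4cK/5$ letters. \qed

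The terms of $\Gamma$ have both signs, so we must rule out cancellation. A \emph{framing} of $\sigma\in C_\mu$ is a factorization of its word into $\U^c$, a sequence of letters $\T$ and $r-c$ \emph{windows}, and $\D^c$. Here a window consists of three letters $\U$, $\D$, $\T$ in any order, and no arc is allowed to join two different windows. A window has weight $1$ if its letter $\T$ is in the middle, and weight $-\beta/2$ otherwise. Define
$$\Gamma'=\kappa_0\sum q^{nest(\sigma)}\prod(\text{weights of the windows}),$$
where the sum is over all permutations with a framing.

A framed permutation is regular and has at most $2^r$ framings. Suppose that $\sigma$ is regular and typical. By Lemma \ref{typ}, each excursion of two letters can be extended to a window on either side. No arc joins two of these windows, since every thread receives a letter between them. So $\sigma$ has $2^\rho$ framings, and it makes the same contribution to $\Gamma'$ as to $\Gamma$. From Lemmas \ref{pole} and \ref{typ} and from (\ref{atyp}), we obtain
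\begin{equation}\label{diff}
|\Gamma-\Gamma'|\le Q^me^{-\Omega(M^{23})}.
\end{equation}

\begin{lemm}\label{low}
If the parts of $\mu$ have a packing, then $|\Gamma'|\ge Q^me^{-O(M^{21})}$.
\end{lemm}

\pf Group the framed permutations into classes by rearranging the three positions of each window in all ways that preserve the directions of the arcs. Since no arc joins two windows, the effects of different windows on $nest$ are independent. So the sum over a class has one factor for each window. The valley and the peak of a window lie in different cycles, as cycles have more than three elements. Thus at most one arc lies within a window, and it has an end at $\T$.

Suppose that there is no such arc. Only two pairs of arcs can change their nesting status: on the side of $\T$, the arcs starting at $\T$ and $\U$, and the arcs ending at $\T$ and $\D$. Hence there are $a,b\in\{1,-1\}$ for which the relative values of $q^{nest}$ are
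$$\T\U\D,\ \T\D\U:\ 1,\qquad\U\T\D:\ q^a,\qquad\D\T\U:\ q^b,\qquad\U\D\T,\ \D\U\T:\ q^{a+b}.$$
The factor of the window is $q^a+q^b-\beta(1+q^{a+b})$. It equals $0$ if $a=-b$, and it equals $2q^a(1-\beta^2)<0$ if $a=b$.

If an arc joins $\T$ to $\D$, the possible orders are $\T\U\D$, $\T\D\U$ and $\U\T\D$, with relative values $1$, $1$ and $q$. The factor is then $q-\beta<0$. The case of an arc from $\U$ to $\T$ is symmetric. Therefore all nonzero class sums have the same sign, and
\begin{equation}\label{good}
|\Gamma'|\ge\kappa_0(\beta-q)^{r-c}{\sum}'q^{nest(\sigma)},
\end{equation}
where $\sum'$ is over the framed permutations in which every window is $\T\D\U$, with an arc from $\T$ to $\D$.

We construct many of these from an ordered packing. Let $s_1<\cdots<s_{r-c}$ be the values at its breaks, and put $s_0=0$ and $s_{r-c+1}=L$. Let $\Delta_i=s_i-s_{i-1}$ and $\delta'=\lceil8c^2\sqrt m\,\rceil$. Start with $\U^c$, so that each lane has one letter and two threads. In stage $i$, where $1\le i\le r-c+1$, first append a random run of $c(\Delta_i-2\delta'-5)$ letters. By Lemma \ref{azuma}, with probability at least $1-4ce^{-2c^2}\ge1/2$, every lane receives between $\Delta_i-4\delta'-5$ and $\Delta_i-5$ of them.

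In this event, complete the stage in some fixed way, beginning with one letter on each thread. For $i\le r-c$, finish with a window $\T\D\U$ whose three letters are in the lane of the break, so that every lane has $s_i+1$ letters. In the last stage, finish by closing each lane with its $L$-th letter. The result has cycle type $\mu$ and occurs in (\ref{good}).

The number of letters outside the random runs is $n'=O(k^2\delta')$, and the arcs ended by each of them have total rank at most $2c$. Hence
$${\sum}'q^{nest(\sigma)}\ge2^{-r}Q^{m-n'}q^{2cn'}=Q^me^{-O(k^5\sqrt m)}.$$
Since $k^5\sqrt m\le M^{21}$ and $\kappa_0(\beta-q)^{r-c}\ge e^{-O(k^2)}$, the lemma follows. \qed

Combining these lemmas, we arrive at our last result.

\begin{theo}\label{mainM}
For every fixed rational number $0<q<1$, it is NP-hard to compute $C^{inv}_\lambda(q)$, or equivalently the probability that a Mallows permutation with parameter $q$ has cycle type $\lambda$.
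\end{theo}

\pf Since $m=M^{31}$, Lemma \ref{fix} computes $\Gamma$ in polynomial time with the oracle. If there is no packing, then there is no typical permutation by Lemma \ref{typ}. So Lemma \ref{pole} and (\ref{atyp}) give $|\Gamma|\le Q^me^{-\Omega(M^{23})}$. If there is a packing, then (\ref{diff}) and Lemma \ref{low} give $|\Gamma|\ge Q^me^{-O(M^{21})}$. For all large $M$, comparing $|\Gamma|$ with $2^{-M^{22}}Q^m$ therefore decides whether a packing exists. \qed

\begin{thebibliography}{99}

\bibitem{Biane} P. Biane, Permutations suivant le type d'exc\'edance et le nombre d'inversions et interpr\'etation combinatoire d'une fraction continue de Heine, European J. Combin. 14 (1993) 277--284.

\bibitem{BB} A. Bj\"orner and F. Brenti, Combinatorics of Coxeter Groups, Springer, New York, 2005.

\bibitem{Brenti} F. Brenti, Permutation enumeration, symmetric functions, and unimodality, Pacific J. Math. 157 (1993) 1--28.

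\bibitem{Loth} J. Campion Loth, M. Levet, K. Liu, E.N. Stucky, S. Sundaram and M. Yin, Permutation statistics in conjugacy classes of the symmetric group, arXiv:2301.00898.

\bibitem{CGG} W.Y.C. Chen, G.Z. Gong and J.J.F. Guo, The sorting index and permutation codes, Adv. Appl. Math. 50 (2013) 367--389.

\bibitem{DL} P. Dagum and M. Luby, Approximating the permanent of graphs with large factors, Theoret. Comput. Sci. 102 (1992) 283--305.

\bibitem{DG} P. Diaconis and R.L. Graham, Spearman's footrule as a measure of disarray, J. Roy. Statist. Soc. Ser. B 39 (1977) 262--268.

\bibitem{Edelman} P.H. Edelman, On inversions and cycles in permutations, European J. Combin. 8 (1987) 269--279.

\bibitem{Elizalde} S. Elizalde, Continued fractions for permutation statistics, Discrete Math. Theor. Comput. Sci. 19(2) (2018) \#11.

\bibitem{FH} D. Foata and G.-H. Han, New permutation coding and equidistribution of set-valued statistics, Theoret. Comput. Sci. 410 (2009) 3743--3750.

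\bibitem{FZ} D. Foata and D. Zeilberger, Denert's permutation statistic is indeed Euler--Mahonian, Stud. Appl. Math. 83 (1990) 31--59.

\bibitem{GR} I.M. Gessel and C. Reutenauer, Counting permutations with given cycle structure and descent set, J. Combin. Theory Ser. A 64 (1993) 189--215.

\bibitem{GP} A. Gladkich and R. Peled, On the cycle structure of Mallows permutations, Ann. Probab. 46 (2018) 1114--1169.

\bibitem{HWW} H. Hulett, T.G. Will and G.J. Woeginger, Multigraph realizations of degree sequences: maximization is easy, minimization is hard, Oper. Res. Lett. 36 (2008) 594--596.

\bibitem{Hultman} A. Hultman, Permutation statistics of products of random permutations, arXiv:1301.0430.

\bibitem{IPP} C. Ikenmeyer, I. Pak and G. Panova, Positivity of the symmetric group characters is as hard as the polynomial time hierarchy, arXiv:2207.05423.

\bibitem{Petersen} T.K. Petersen, The sorting index, Adv. Appl. Math. 47 (2011) 615--630.

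\bibitem{PT} T.K. Petersen and B.E. Tenner, The depth of a permutation, J. Comb. 6 (2015) 145--178.

\end{thebibliography}
\end{document}
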